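\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\defname}[1]{\textbf{#1}}
\newcommand{\Nat}{\mathbb N}
\newcommand{\Ninf}{\Nat_\infty}
\newcommand{\Int}{\mathbb Z}
\newcommand{\Rat}{\mathbb Q}
\newcommand{\Real}{\mathbb R}
\newcommand{\Var}{\mathcal V}
\newcommand{\ACS}{\mathsf{ACS}}
\newcommand{\IACS}{\mathsf{IACS}}
\newcommand{\ser}[1]{[\![#1]\!]}
\newcommand{\lang}[1]{\mathcal L(#1)}
\newcommand{\R}{\mathfrak R}
\newcommand{\M}{\mathfrak M}
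\newcommand{\Kbar}{K_\infty}

\title[Park induction for unary grammars]
{(In)completeness of Park induction for unary grammars\\ via real number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Algebraically complete semirings generalise Kleene algebras from iteration to
arbitrary recursion, governed by Park's induction rule. \'Esik and Lei\ss{}
conjectured that their axioms are complete for context-free grammars over one
letter, both when derivations are counted and, given idempotency, when they are
not. In this work we settle both parts of the conjecture.

The first part is false: already the convolution identity for central binomial
coefficients is unprovable. Moreover no finite set of valid (in)equations
repairs the axioms. Our countermodels are obtained by doubling those points of
the positive real line that lie in a given subfield.
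The second part is true, and we prove it by showing that every unary expression
provably commutes with its letter.
Finally we apply this completeness result to answer another question of \'Esik
and Lei\ss: there is a Kleene algebra that embeds in no algebraically complete
semiring.
\end{abstract}

\maketitle

\section{Introduction}

A context-free grammar is a system of polynomial inequalities, and what it
generates is the least solution of that system. The basic principle for
reasoning about least solutions is \emph{Park induction}: from $e(y)\leq y$
infer $\mu x\,e(x)\leq y$. For regular expressions, induction of this kind
proves every true equation. This was shown by Kozen for equality of languages
\cite{Koz94}, and by Bloom and \'Esik for equality of power series over
$\Ninf=\Nat\cup\{\infty\}$, where each word is counted with its multiplicity
\cite{BE09}.

The corresponding structures for context-free grammars are the
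\emph{algebraically complete semirings} ($\ACS$) of \'Esik and Lei\ss{}
\cite{EL02,EL05}, which build on \cite{Lei92}. Their idempotent version
($\IACS$) is strong enough to prove the Greibach normal form theorem. Over two
letters $\IACS$ cannot be complete, since equality of context-free languages is
not recursively enumerable.

Over one letter there is no such obstacle. Unary context-free languages are
effectively regular \cite{GR62}, and equality of the generating functions of
proper grammars is decidable (see, e.g., \cite{KS86,BCNSW23}). Among the open
problems that close their work, \'Esik and Lei\ss{} conjecture that here the
axioms suffice:
\begin{enumerate}
\item[(A)] the free algebraically complete semiring on one generator $a$
consists of the algebraic series in $a$ over $\Ninf$; and,
\item[(B)] the free idempotent one consists of the regular languages over
$\{a\}$.
\end{enumerate}
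They also ask whether recursion can always be adjoined to a model of iteration:
\begin{enumerate}
\item[(C)] does every Kleene algebra embed in an idempotent algebraically
complete semiring?
\end{enumerate}

\subsection*{Contribution}
We resolve all three problems. Our first main result refutes (A). Writing $C$
for the Catalan series $\mu x(a+x^2)$, we show that $\ACS$ does not prove
\[
(2C)^*(2C)^*=(4a)^*,
\]
which is the classical identity $\sum_{i+j=n}\binom{2i}{i}\binom{2j}{j}=4^n$.
The reason is arithmetic. At $a=1/8$ both sides have value $2$, but the left
side gets there by way of $\sqrt2$. For each subfield $K$ of $\Real$ we build a
model $\M_K$ of $\ACS$ in which leaving $K$ incurs an infinitesimal error that
later operations cannot remove.

Our second main result is that this failure admits no finite equational repair.
For every finite set $E$ of valid (in)equations, in any number of variables,
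some valid unary equation does not follow from $\ACS+E$. Note that this is
non-finite axiomatisability \emph{relative to the whole induction scheme}.
Here we vary the field: the expressions in $E$ solve only equations of bounded
degree, whereas unary identities pass through numbers of every prime degree.

Our third main result confirms (B). The difficulty is that Park induction
ranges over all elements of a model, and these need not commute with $a$. We
show that least solutions do, by extracting invariants from the left and right
quotients of a grammar. Finally we use (B) to answer (C) negatively.
Figure~\ref{fig:summary} compares our results with those for regular
expressions.

\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
 & Languages & Series over $\Ninf$\\ \hline
Regular expressions & complete \cite{Koz94} & complete \cite{BE09}\\ \hline
Unary $\mu$-expressions & complete & incomplete (Theorem~\ref{thm:incomplete}),\\
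 & (Theorem~\ref{thm:complete}) & no finite repair (Theorem~\ref{thm:nfa})
\end{tabular}
\caption{The strength of induction for proving equations. The second row is
established in this work.}
\label{fig:summary}
\end{figure}

\subsection*{Other related work}
The closest result to (B) is due to Hopkins and Kozen, who prove Parikh's
theorem in all \emph{commutative} Kleene algebras \cite{HK99}; see also
\cite{AEI02}. In those works commutativity is an axiom, whereas we must derive
the instances we need.

For arbitrary alphabets, Grathwohl, Henglein and Kozen axiomatise equality of
context-free languages by an infinitary continuity rule \cite{GHK13}. Das, De
and Kuznetsov have recently shown that several finitary theories of semirings
with fixed points, including that of Park $\mu$-semirings, are undecidable
\cite{DDK26}. Neither result settles the unary case.

Defeating a finite set of axioms by choosing a large prime goes back to Redko
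and Conway \cite{Red64,Con71}. The identities they use are provable by
induction, unlike ours. Semirings with two copies of certain real numbers are
also known from the theory of Cuntz semigroups \cite{APT18}. There the
additional copy lies just below the original, and for us it is essential that
it lies just above.

\section{A theory of semirings with least fixed points}

In this section we recall the setting of \cite{EL05} and the standard facts we
shall use. We fix a countable set $\Var$ of \defname{variables} $x,y,z$ etc.,
with a distinguished member $a$.

\subsection{Syntax and axioms}
\defname{($\mu$-)expressions} are given by the grammar:
\[
e,f \quad ::= \quad 0 \quad\mid\quad 1 \quad\mid\quad x \quad\mid\quad e+f
\quad\mid\quad ef \quad\mid\quad \mu x\,e
\]
We use numerals and powers as usual, and set $e^*:=\mu z(ez+1)$ with $z$ fresh.
An expression is \defname{regular} if it uses $\mu$ only in this way. It is
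\defname{unary} if it has no free variable other than $a$.

An \defname{ordered semiring} is a semiring with a partial order for which $+$
and $\cdot$ are monotone and $0$ is least.

\begin{definition}[Algebraically complete semirings]
An ordered semiring $S$ is a \defname{Park $\mu$-semiring} if every expression
$e$ has a value $e^S(v)$ under every valuation $v:\Var\to S$, where the
semiring operations have their usual meaning and
\[
(\mu x\,e)^S(v)\ \text{ is the least $s\in S$ with }\ e^S(v[x\mapsto s])\leq s.
\]
It is \defname{algebraically complete} if it also satisfies:
\begin{equation}\label{eq:acs}
\mu z(xz+1)\cdot y\ \leq\ \mu z(xz+y)
\qquad\qquad
y\cdot\mu z(zx+1)\ \leq\ \mu z(zx+y)
\end{equation}
We write $\ACS$ for these axioms and $\IACS$ for their extension by $1+1=1$.
We write $\ACS\models e=f$ if $e=f$ holds in all models of $\ACS$, and likewise
for other theories.
\end{definition}

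In a Park $\mu$-semiring every expression is monotone in its variables, and
$\mu x\,e$ is a fixed point of $e$. In a model of $\IACS$ we have $s\leq t$
just if $s+t=t$.

\begin{remark}[Symmetry]\label{rem:symmetry}
The opposite of a model of $\ACS$, with multiplication reversed, is again a
model. Also the two stars in \eqref{eq:acs} coincide. Indeed
$x(xx^*)+x=xx^*$, so $x^*x\leq xx^*$ by \eqref{eq:acs}. Thus $x^*x+1\leq x^*$,
whence $\mu z(zx+1)\leq x^*$. The converse is symmetric.
\end{remark}

Recall that a \defname{Kleene algebra} is an idempotent semiring with an
operation $*$ such that $1+xx^*=x^*=1+x^*x$ and:
\[
xy\leq y\implies x^*y\leq y \qquad\qquad yx\leq y\implies yx^*\leq y
\]
By \eqref{eq:acs} and Remark~\ref{rem:symmetry}, every model of $\IACS$ is a
Kleene algebra.

\begin{fact}[Kozen \cite{Koz94}]\label{fact:kozen}
The $n\times n$ matrices over a Kleene algebra form a Kleene algebra. Regular
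expressions with the same language are equal in every Kleene algebra.
\end{fact}

\subsection{Grammars}
A \defname{(unary) grammar} is a finite system
$\{P_i(\vec y)\leq y_i\}_{1\leq i\leq n}$, where each $P_i$ is a finite sum of
words over $\{a,y_1,\dots,y_n\}$, possibly with repetitions. We read each
summand $m$ of $P_i$ as a production $y_i\to m$, and write $\Rightarrow^*$ for
derivability.

\begin{fact}[Beki\'c \cite{Bek84}; see \cite{EL05,GHK13}]\label{fact:bekic}
In a Park $\mu$-semiring, for each value of $a$, every grammar has a least
solution $\vec Y$, and $Y_i=P_i(\vec Y)$. Each $Y_i$ is defined by a unary
expression, and each unary expression defines the component $Y_1$ of some
grammar. These translations do not depend on the model.
\end{fact}

\subsection{Series, languages and real numbers}
The intended model of $\ACS$ consists of the series $\Var^*\to\Ninf$, ordered
coefficientwise, with each variable interpreted as itself. We write $\ser e$
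for the value of $e$ in this model and $\lang e$ for its support, the
\defname{language} of $e$. The algebraic series of (A) are the $\ser e$ with
$e$ unary. An equation $e=f$ is \defname{valid} if $\ser e=\ser f$, and an
inequation $e\leq f$ is valid if $\ser e\leq\ser f$. Thus (A) requires every
valid unary equation to hold in all models of $\ACS$.

Another model is $\R:=[0,\infty]$, with $0\cdot\infty=0$. In both models least
fixed points are suprema of finite iterates, and evaluation of series is a
semiring homomorphism preserving such suprema (see, e.g., \cite{Kui97}). Hence:

\begin{fact}[Evaluation]\label{fact:eval}
For $v:\Var\to[0,\infty]$, extended multiplicatively to words, we have
$e^\R(v)=\sum_{w\in\Var^*}\ser e(w)\,v(w)$.
\end{fact}

The following identities will be our counterexamples. To verify them, note that
if $e$ is unary and $\ser e$ has finite coefficients and no constant term, then
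$\ser{e^*}$ is the inverse of $1-\ser e$ in the ring $\Int[[a]]$.

\begin{example}[Central binomial coefficients]\label{ex:binomial}
Let $C:=\mu x(a+x^2)$, whose series counts binary trees by leaves. In
$\Int[[a]]$ we have $(1-2C)^2=1-4(C-C^2)=1-4a$. So the following is valid:
\begin{equation}\label{eq:binomial}
(2C)^*(2C)^*=(4a)^*
\end{equation}
\end{example}

\begin{example}[Factorising walks]\label{ex:walks}
For $p\geq2$ let:
\[
T_p:=\mu x(2a+ax^p)\qquad\qquad H_p:=a(1+T_p+\dots+T_p^{p-1})
\]
In $\Int[[a]]$ we have $(1-T_p)(1-H_p)=1-T_p-a(1-T_p^p)=1-3a$. So the following
is valid:
\begin{equation}\label{eq:walks}
T_p^*H_p^*=(3a)^*
\end{equation}
This is an instance of the classical factorisation of a walk at its successive
minima, cf.~\cite{Ran60}. With two kinds of step $-1$ and one kind of step
$p-1$, the series $T_p$ counts first passages to $-1$, and $H_p^*$ counts walks
that stay nonnegative.
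\end{example}

\section{Incompleteness via real number fields}\label{sec:models}

The goal of this section is to refute (A):

\begin{theorem}[Incompleteness]\label{thm:incomplete}
The valid unary equation \eqref{eq:binomial} fails in a commutative, linearly
ordered model of $\ACS$.
\end{theorem}

We work in more generality than this requires, for use in the next section.
Fix a subfield $K\subseteq\Real$, and write $\Kbar$ for the subsemiring
$\{r\in K:r\geq0\}\cup\{\infty\}$ of $\R$.

\subsection{Doubling the points of a field}

\begin{definition}[The structure $\M_K$]
The elements of $\M_K$ are of two kinds:
\begin{itemize}
\item a \defname{plain} element $r$, for each $r\in\Kbar$; and,
\item a \defname{marked} element $r^+$, for each real $r$ with $0<r<\infty$.
\end{itemize}
In both cases we call $r$ the \defname{shadow} of the element, and we write
$|s|$ for the shadow of $s$. Elements are linearly ordered by their shadows,
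with ties broken by $r<r^+$. For $\circ\in\{+,\cdot\}$ and $r=|s|\circ|t|$ we
set:
\[
s\circ t:=
\begin{cases}
r^+ & \text{if $0<r<\infty$ and at least one of $s,t$ is marked}\\
r & \text{otherwise}
\end{cases}
\]
\end{definition}

One may think of $r^+$ as a number that is known only through its strict upper
bounds in $K$. An element whose shadow lies outside $\Kbar$ is necessarily
marked.

It is convenient to describe elements by pairs. For $q\in\Kbar$ and
$q\leq r\leq\infty$ set:
\[
\theta(q,r):=
\begin{cases}
r^+ & \text{if $q<r<\infty$}\\
r & \text{otherwise}
\end{cases}
\]
Such pairs $(q,r)$ form a subsemiring of $\R\times\R$. The map $\theta$ is onto
$\M_K$, since $\theta(r,r)=r$ for $r\in\Kbar$ and $\theta(0,r)=r^+$ for
$0<r<\infty$.

\begin{proposition}\label{prop:park}
The map $\theta$ preserves $0,1,+,\cdot$, and $\M_K$ is a commutative Park
$\mu$-semiring.
\end{proposition}
\begin{proof}
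The elements $\theta(q,r)\circ\theta(q',r')$ and $\theta(q\circ q',r\circ r')$
both have shadow $r\circ r'$, so they agree if this is $0$ or $\infty$.
Otherwise $r,r'$ are finite, and also positive if $\circ$ is multiplication.
Then $q\circ q'<r\circ r'$ just if $q<r$ or $q'<r'$, so again they agree. Thus
$\M_K$ is a homomorphic image of a commutative semiring.

For monotonicity let $s\leq s'$, so that $|s\circ t|\leq|s'\circ t|$. We need
only consider the case when these two shadows are equal, positive and finite.
Then $|s|=|s'|$ by cancellation. So if $s$ is marked then so is $s'$, and hence
$s\circ t\leq s'\circ t$.

Next, every subset $A$ of $\M_K$ has an infimum. Let $r:=\inf\{|s|:s\in A\}$.
If $r$ is attained then $A$ has a least element. If not, the greatest element
with shadow $r$ is the infimum of $A$. So $\M_K$ is a complete lattice. By the
Knaster--Tarski theorem and induction on expressions, every expression defines
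a monotone function on it.
\end{proof}

From now on we write $e^K$ for the interpretation of $e$ in $\M_K$.

\begin{lemma}[Shadows]\label{lem:shadow}
$|e^K(v)|=e^\R(|v|)$, for every expression $e$ and $v:\Var\to\M_K$.
\end{lemma}
\begin{proof}
By induction on $e$, where only the case $e=\mu x\,f$ is not immediate. Let
$m:=e^K(v)$ and $r:=e^\R(|v|)$. By the inductive hypothesis $|m|$ is a prefixed
point of $f$ in $\R$, so $r\leq|m|$. Conversely let $t$ be the greatest element
with shadow $r$. By the inductive hypothesis $f^K(v[x\mapsto t])$ has shadow
$r$, so it is at most $t$. Hence $m\leq t$ and $|m|\leq r$.
\end{proof}

\subsection{Transferring valid inequations}
By Lemma~\ref{lem:shadow}, the two sides of a valid equation can differ in
$\M_K$ only by a mark. We now show that this requires some subexpression to
lead out of $K$.

\begin{definition}[Stability]
An expression is \defname{$K$-stable} if, for each of its subexpressions $f$
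(including itself) and each $q:\Var\to\Kbar$, we have $f^\R(q)\in\Kbar$.
\end{definition}

\begin{example}[Linear recursion]\label{ex:linear}
In $\R$, both $\mu z(xz+y)$ and $\mu z(zx+y)$ equal $0$ if $y=0$, equal
$y/(1-x)$ if $x<1$, and equal $\infty$ otherwise. So all regular expressions,
and all expressions in \eqref{eq:acs}, are $K$-stable for every $K$.
\end{example}

\begin{lemma}[Pairs]\label{lem:pairs}
Let $e$ be $K$-stable, and let $q:\Var\to\Kbar$ and $r:\Var\to[0,\infty]$
satisfy $q\leq r$ pointwise. For the valuation $v(x):=\theta(q(x),r(x))$ we
have:
\[
e^K(v)=\theta\big(e^\R(q),\,e^\R(r)\big)
\]
\end{lemma}
\begin{proof}
By induction on $e$. Variables are immediate and the semiring operations are
covered by Proposition~\ref{prop:park}, so let $e=\mu x\,f$. Write:
\[
F(\xi):=f^\R(q[x\mapsto\xi])\qquad
G(\xi):=f^\R(r[x\mapsto\xi])\qquad
\Phi(s):=f^K(v[x\mapsto s])
\]
Let $q_0$, $r_0$ and $m$ be the least fixed points of $F$, $G$ and $\Phi$
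respectively. We have $q_0\leq r_0$ by monotonicity and $q_0\in\Kbar$ by
stability, so $t:=\theta(q_0,r_0)$ is defined. We must show that $m=t$.

By the inductive hypothesis $\Phi(t)=\theta(F(q_0),G(r_0))=t$, so $m\leq t$.
Also $|m|=r_0=|t|$ by Lemma~\ref{lem:shadow}. Suppose for contradiction that
$m\neq t$. Then $m$ is plain and $t$ is marked, so:
\[
r_0\in K\qquad\qquad q_0<r_0<\infty\qquad\qquad m=\theta(r_0,r_0)
\]
Using the inductive hypothesis again, $m=\Phi(m)=\theta(F(r_0),r_0)$. As $m$ is
plain and $r_0$ is finite, this forces $F(r_0)=r_0=G(r_0)$.

Now by Fact~\ref{fact:eval}, grouping words by their number of occurrences of
$x$, we may write $F(\xi)=\sum_n c_n\xi^n$ and $G(\xi)=\sum_n d_n\xi^n$ with
$c_n\leq d_n$ in $[0,\infty]$. These sums are finite and equal at the positive
real $r_0$, so $c_n=d_n$ for all $n$. Thus $F=G$ and $q_0=r_0$, a
contradiction.
\end{proof}

\begin{proposition}[Transfer]\label{prop:transfer}
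Every valid equation or inequation between $K$-stable expressions holds in
$\M_K$.
\end{proposition}
\begin{proof}
It suffices to treat a valid inequation $e\leq f$. Choose a series $d$ over
$\Ninf$ with $\ser f=\ser e+d$. Any valuation $v$ in $\M_K$ arises from some
$q\leq r$ as in Lemma~\ref{lem:pairs}. By Fact~\ref{fact:eval} we have
$f^\R(r)=e^\R(r)+d(r)$, where $d(r)$ is the evaluation of $d$ at $r$, and
likewise at $q$.

If $e^\R(r)<f^\R(r)$, or if both are infinite, then $e^K(v)\leq f^K(v)$ by
comparing shadows. Otherwise $d(r)=0$, and so also $d(q)=0$. Then $e$ and $f$
agree in $\R$ at both $q$ and $r$, whence $e^K(v)=f^K(v)$ by
Lemma~\ref{lem:pairs}.
\end{proof}

The axioms \eqref{eq:acs} are valid, and $K$-stable by
Example~\ref{ex:linear}. Together with Proposition~\ref{prop:park} this gives:

\begin{corollary}\label{cor:model}
$\M_K$ is an algebraically complete semiring, for each subfield
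$K\subseteq\Real$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:incomplete}]
Work in $\M_\Rat$ and let $a$ be the plain element $1/8$. By
Lemma~\ref{lem:pairs}, with $q=r$, the regular expression $(4a)^*$ has the plain
value $2$. In $\R$ we have $C=(2-\sqrt2)/4$, so $(2C)^*=\sqrt2$. The only
element of $\M_\Rat$ with this shadow is $\sqrt2^{\,+}$. So by
Lemma~\ref{lem:shadow} the left side of \eqref{eq:binomial} has value
$\sqrt2^{\,+}\cdot\sqrt2^{\,+}=2^+\neq2$.
\end{proof}

\section{Non-finite axiomatisability over induction}\label{sec:nfa}

One might hope that $\ACS$ merely lacks a few laws, such as
\eqref{eq:binomial} itself. In this section we rule that out:

\begin{theorem}[No finite repair]\label{thm:nfa}
Let $E$ be a finite set of valid equations and inequations, in any number of
variables. For all sufficiently large primes $p$, the valid unary equation
$T_p^*H_p^*=(3a)^*$ fails in a commutative model of $\ACS+E$.
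\end{theorem}

We need a field that is large enough to make $E$ stable, but small enough to
miss a value of $T_p$.

\subsection{Each expression has bounded degree}

\begin{lemma}[Degree bound]\label{lem:degree}
For each expression $e$ there is $d_e\in\Nat$ such that, for every subfield
$K\subseteq\Real$ and every $q:\Var\to\Kbar$, the value $e^\R(q)$ is either
$\infty$ or algebraic of degree at most $d_e$ over $K$.
\end{lemma}
\begin{proof}
Represent $\infty$ by $-1$. The order and operations of $\R$ are then
first-order definable without parameters in the ordered field $\Real$. Being a
least prefixed point is a first-order condition, so by induction on $e$ the
relation $y=e^\R(\vec x)$ is definable too, where $\vec x$ lists the free
variables of $e$. By Tarski's quantifier elimination \cite{Tar51}, this relation
is a Boolean combination of sign conditions on finitely many polynomials
$g_i\in\Int[\vec x,y]$. Let $d_e$ bound their degrees in $y$.

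Let $\vec q$ represent the values of $\vec x$, so that its entries lie in $K$,
and suppose $y_0:=e^\R(q)$ is finite. If $y_0$ were a root of none of the
nonzero polynomials among the $g_i(\vec q,y)\in K[y]$, then all the signs would
be constant near $y_0$. The relation $y=e^\R(q)$ would then hold on an interval,
which is absurd.
\end{proof}

\subsection{Fields that avoid a prime}
For a prime $p$, a \defname{$p$-tower} is a finite chain of fields
$\Rat=F_0\subseteq\dots\subseteq F_k\subseteq\Real$ with $[F_{i+1}:F_i]<p$ for
all $i<k$. Let $K(p)$ be the union of all fields occurring in $p$-towers.

\begin{lemma}[Towers]\label{lem:towers}
We have the following:
\begin{enumerate}
\item\label{item:field} $K(p)$ is a subfield of $\Real$.
\item\label{item:closed} $K(p)$ contains every real number of degree less than
$p$ over $K(p)$.
\item\label{item:avoid} $K(p)$ contains no number of degree $p$ over $\Rat$.
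\end{enumerate}
\end{lemma}
\begin{proof}
Given $p$-towers $(F_i)_{i\leq k}$ and $(G_j)_{j\leq l}$, we may extend the
first by the composita $F_kG_1\subseteq\dots\subseteq F_kG_l$, since
$[F_kG_{j+1}:F_kG_j]\leq[G_{j+1}:G_j]$. So each finite subset of $K(p)$ lies in
the top field of one $p$-tower, which gives \eqref{item:field}. For
\eqref{item:closed}, apply this to the coefficients of the minimal polynomial
and extend the tower by one step. For \eqref{item:avoid}, note that
$[F_k:\Rat]$ is a product of numbers less than $p$, so $p$ does not divide it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nfa}]
Let $p$ be a prime exceeding $d_f$ for every subexpression $f$ occurring in
$E$, and set $K:=K(p)$. By Lemmas~\ref{lem:degree} and \ref{lem:towers}, all
expressions in $E$ are $K$-stable. So $\M_K$ is a model of $\ACS+E$, by
Proposition~\ref{prop:transfer} and Corollary~\ref{cor:model}.

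Let $a$ be the plain element $1/4$, so that $(3a)^*$ has the plain value $4$.
By Lemma~\ref{lem:shadow}, the shadow $\tau$ of $T_p$ is the least fixed point
of $\xi\mapsto(2+\xi^p)/4$ in $\R$. This map sends $1$ to $3/4$, so
$1/2\leq\tau\leq3/4$. Thus $\tau$ is a root of
\[
\xi^p-4\xi+2,
\]
which is irreducible over $\Rat$ by Eisenstein's criterion at $2$. Hence
$\tau\notin K$ by Lemma~\ref{lem:towers}, and $T_p$ is marked.

Now $T_p^*=T_pT_p^*+1$ has the positive finite shadow $1/(1-\tau)$, so it is
marked too. Finally $T_p^*H_p^*$ has shadow $4$, by validity of
\eqref{eq:walks}, and it has a marked factor. So its value is $4^+\neq4$.
\end{proof}

\begin{remark}[Infinite sets of axioms]
Finiteness of $E$ was used only to bound the numbers $d_f$. By
Example~\ref{ex:linear} we may further add all valid (in)equations between
regular expressions, without affecting the result.
\end{remark}

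\subsection{Expansive grammars are never provably rational}
The same models show that our counterexamples are not isolated. Call a grammar:
\begin{itemize}
\item \defname{proper} if it has no production $y_i\to\epsilon$ or
$y_i\to y_j$;
\item \defname{reduced} if each $y_j$ is reachable from $y_1$ and derives some
word in $a^*$;
\item \defname{expansive} if some $y_j$ derives a word with two occurrences of
$y_j$.
\end{itemize}
Such a grammar may well have a rational series. For instance, by
Example~\ref{ex:binomial}, the grammar with $P_1=2y_2+y_2^2$,
$P_2=2y_3+2y_3y_2$ and $P_3=a+y_3^2$ has $\ser{Y_1}=\ser{4a(4a)^*}$. However
induction can never establish this:

\begin{proposition}\label{prop:expansive}
If $\vec Y$ is the least solution of a proper, reduced and expansive grammar,
then there is no unary regular expression $e$ with $\ACS\models Y_1=e$.
\end{proposition}
\begin{proof}
Write $Y_j(t)$ for the value of $Y_j$ in $\R$ at $a=t$. By properness,
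$(\delta,\dots,\delta)$ is a solution at $a=\delta^2$ for small $\delta>0$. So
we may fix a transcendental $\tau>0$ with $0<Y_j(\tau)<\infty$ for all $j$.

Suppose $\ACS\models Y_1=e$, and work in $\M_{\Rat(\tau)}$ with $a$ the plain
element $\tau$. Then $e$ is plain, by Example~\ref{ex:linear} and
Lemma~\ref{lem:pairs}, and so $Y_1$ is plain. If $Y_i=P_i(\vec Y)$ is plain then
so is each $Y_j$ occurring in $P_i$, as all shadows are positive and finite.
Hence every $Y_j$ is plain.

Let $y_j$ witness expansiveness. We have just shown that $Y_j(\tau)=R(\tau)$
for some rational function $R$ over $\Rat$. As in Lemma~\ref{lem:degree}, the
set of $t$ with $Y_j(t)=R(t)$ is given by sign conditions on integer
polynomials. It contains the transcendental $\tau$, so it contains an interval
around $\tau$. By analyticity $\ser{Y_j}$ is the Taylor series of $R$.

On the other hand $\ser{Y_j}\geq a^k\ser{Y_j}^2$ for some $k$, since the
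grammar is expansive and reduced. As $\ser{Y_j}$ is nonzero and has no constant
term, it is not a polynomial. So $R$ has a pole on the circle of convergence,
say of radius $\rho$. But the same inequality gives $Y_j(t)\leq t^{-k}$ for
$0<t<\rho$. As the coefficients are nonnegative, $|R|\leq\rho^{-k}$ on the open
disc, a contradiction.
\end{proof}

\section{Completeness for languages via quotients}\label{sec:complete}

We now turn to the idempotent case, where the conjecture holds:

\begin{theorem}[Completeness of $\IACS$]\label{thm:complete}
For unary expressions $e,f$ we have $\IACS\models e=f$ just if
$\lang e=\lang f$. Thus the regular languages over $\{a\}$ form the free
idempotent algebraically complete semiring on one generator.
\end{theorem}

Throughout this section we fix a model $S$ of $\IACS$, an element $a\in S$, and
a grammar with least solution $\vec Y\in S^n$. For a word $m$ over
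$\{a,y_1,\dots,y_n\}$ and $\vec U\in S^n$, we write $m(\vec U)$ for its value
when each $y_i$ is interpreted as $U_i$. By induction on derivations we have:
\begin{equation}\label{eq:derivation}
y_i\Rightarrow^* m\quad\implies\quad m(\vec Y)\leq Y_i
\end{equation}

\subsection{Least solutions commute with the letter}
We would like to use the conjugate $a^{-1}\vec Ya$ as an induction invariant.
Although $a$ has no inverse, the quotient $a^{-1}\vec Y$ can be defined by a
linear system, as in the matrix method for Greibach normal form
\cite{Ros67,EL05}.

\begin{lemma}[Commutation]\label{lem:commute}
$aY_i=Y_ia$ for each $i$.
\end{lemma}
\begin{proof}
For a word $m$ let $c(m):=1$ if $m\Rightarrow^*\epsilon$, and $c(m):=0$
otherwise. Write $c_i:=c(y_i)$. Then $c$ is multiplicative,
$c_i=\sum_{y_i\to m}c(m)$, and $c(m)\leq m(\vec Y)$ by \eqref{eq:derivation}.

If every symbol $\sigma$ has a value of the form
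$\sigma(\vec U)=c(\sigma)+u(\sigma)$, then multiplying out each production from
the left gives:
\begin{equation}\label{eq:telescope}
P_i(\vec U)=c_i+\sum_{y_i\to\sigma_1\cdots\sigma_k}\ \sum_{j=1}^k\,
c(\sigma_1\cdots\sigma_{j-1})\cdot u(\sigma_j)\cdot
(\sigma_{j+1}\cdots\sigma_k)(\vec U)
\end{equation}
Given $\vec Z\in S^n$, set $Z(a):=1$ and $Z(y_l):=Z_l$. We write
$D_i(\vec Z,\vec U)$ for the double sum in \eqref{eq:telescope} with
$Z(\sigma_j)$ in place of $u(\sigma_j)$.

Viewing $\vec Z$ as a row vector, we have
$\vec D(\vec Z,\vec Y)=\vec b+\vec ZM$, where the vector $\vec b$ collects the
terms with $\sigma_j=a$ and the matrix $M$ collects the others. From now on
let $\vec Z:=\vec bM^*$, using Fact~\ref{fact:kozen}, so that
$\vec D(\vec Z,\vec Y)=\vec Z$. We proceed in three steps.
\begin{enumerate}
\item \emph{$Y_i=c_i+aZ_i$.} The $i$th entry of $a\vec b+\vec YM$ is a sum of
terms
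\[
c(\sigma_1\cdots\sigma_{j-1})\cdot(\sigma_j\cdots\sigma_k)(\vec Y)
\ \leq\ (\sigma_1\cdots\sigma_k)(\vec Y)\ \leq\ Y_i .
\]
So $a\vec b+\vec YM\leq\vec Y$ by idempotency, and
$a\vec Z=a\vec bM^*\leq\vec Y$ by induction for matrices. Setting
$W_i:=c_i+aZ_i$, we thus have $\vec W\leq\vec Y$. Now \eqref{eq:telescope},
with $u(\sigma)=aZ(\sigma)$, gives:
\[
P_i(\vec W)=c_i+aD_i(\vec Z,\vec W)\leq c_i+aD_i(\vec Z,\vec Y)=W_i
\]
So also $\vec Y\leq\vec W$, by leastness.

\item \emph{$aY_i\leq Y_ia$.} Set $V_i:=c_i+Z_ia$. By the first step
$aV_i=Y_ia$, and hence $a\cdot m(\vec V)=m(\vec Y)\cdot a$ for every word $m$.
Now \eqref{eq:telescope}, with $u(\sigma)=Z(\sigma)a$, gives:
\[
P_i(\vec V)=c_i+D_i(\vec Z,\vec Y)\,a=V_i
\]
So $\vec Y\leq\vec V$ by leastness, and $aY_i\leq aV_i=Y_ia$.

\item \emph{$Y_ia\leq aY_i$.} The opposite of $S$ is a model of $\IACS$, in
which $\vec Y$ is the least solution of the grammar with all productions
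reversed. We apply the second step there. \qedhere
\end{enumerate}
\end{proof}

\subsection{Pumping inside a model}
With commutation in hand, the usual argument that unary context-free languages
are regular can be carried out in $S$. Let $L_i\subseteq a^*$ be the language
derived from $y_i$.

\begin{lemma}[Regular lower bounds]\label{lem:pump}
For each $i$ there is a unary regular expression $g_i$, depending only on the
grammar, such that $\lang{g_i}=L_i$ and $g_i\leq Y_i$ in $S$.
\end{lemma}
\begin{proof}
By the pumping lemma for derivations there is $N\geq1$ such that, whenever
$a^k\in L_i$ and $k\geq N$, we have
\[
y_i\Rightarrow^* a^sy_ja^{s'}\qquad\quad
y_j\Rightarrow^* a^ty_ja^{t'}\qquad\quad
y_j\Rightarrow^* a^l
\]
for some $j$, with $s+l+s'=k$ and $1\leq t+t'\leq N$. By \eqref{eq:derivation}
and Lemma~\ref{lem:commute} we get $a^{t+t'}Y_j=a^tY_ja^{t'}\leq Y_j$. Setting
$d:=N!$, it follows that $a^dY_j\leq Y_j$, and so $(a^d)^*Y_j\leq Y_j$. Hence:
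\[
a^k(a^d)^*=a^s(a^d)^*a^la^{s'}\leq a^s(a^d)^*Y_ja^{s'}\leq a^sY_ja^{s'}\leq Y_i
\]
From each residue class modulo $d$ pick the least $k\geq N$ with $a^k\in L_i$,
if there is one, and let $I$ be the set of numbers picked. Define:
\[
g_i:=\sum_{k<N,\ a^k\in L_i}a^k\ +\ \sum_{k\in I}a^k(a^d)^*
\]
We have $g_i\leq Y_i$ by \eqref{eq:derivation} and the inequality above. Finally
$L_i\subseteq\lang{g_i}$ by the choice of $I$, and $\lang{g_i}\subseteq L_i$ by
pumping.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Languages form a model of $\IACS$, which gives soundness. For completeness, let
$e$ define the component $Y_1$ of a grammar, by Fact~\ref{fact:bekic}, and take
$\vec g$ from Lemma~\ref{lem:pump}. The regular expressions $P_i(\vec g)$ and
$g_i$ have the same language, so they are equal in $S$ by
Fact~\ref{fact:kozen}. Thus $\vec Y\leq\vec g$ by leastness, and so
$\vec Y=\vec g$. As $\vec g$ does not depend on $S$ or $a$, we have
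$\IACS\models e=g_1$.

So every unary expression is equal in all models to a regular expression with
the same language. We conclude by applying Fact~\ref{fact:kozen} to the regular
expressions obtained for $e$ and $f$.
\end{proof}

\section{A Kleene algebra that admits no recursion}\label{sec:embedding}

Completeness has consequences that can be stated without $\mu$. In this section
we use one of them to answer (C), where embeddings are understood to preserve
$0,1,+,\cdot$ and $*$.

\begin{theorem}[Non-embeddability]\label{thm:embedding}
There is a Kleene algebra that embeds in no algebraically complete semiring.
\end{theorem}

By Theorem~\ref{thm:complete} we have $\IACS\models\mu x(1+axa)=(aa)^*$. So
every model of $\IACS$ satisfies:
\begin{equation}\label{eq:horn}
1+aua\leq u\quad\implies\quad(aa)^*\leq u
\end{equation}
We shall refute \eqref{eq:horn} in a Kleene algebra, by choosing $u$ so that no
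polynomial in $a$ and $u$ can serve as an invariant for one-sided induction.
Over the alphabet $\{a,b\}$ let
\[
U:=\{a^{2n}:n\in\Nat\}\cup\{a^nba^n:n\in\Nat\},
\]
and let $\mathcal P$ be the semiring of languages generated by $\{a\}$ and $U$.
Its members are the finite unions of finite products of these two languages.

\begin{lemma}[No invariants]\label{lem:rigid}
Let $L\in\mathcal P$ be nonempty and let $w$ be a nonempty word. Then
$wL\not\subseteq L$ and $Lw\not\subseteq L$.
\end{lemma}
\begin{proof}
Write $L$ as a finite union of products, and let $k$ be the greatest number of
factors $U$ in any of them. Words of $L$ have at most $k$ occurrences of $b$,
and some have exactly $k$. Give each such word $a^{i_0}ba^{i_1}\cdots ba^{i_k}$
the weight $\sum_j(-1)^ji_j$.

In a word with $k$ occurrences of $b$, every factor $U$ contributes some
$a^nba^n$, and the two copies of $n$ cancel in the weight. So the weight is
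determined by the product that the word comes from. Thus the set $\Omega$ of
weights is finite and nonempty.

Suppose $wL\subseteq L$ or $Lw\subseteq L$. By maximality of $k$ we have
$w=a^d$ for some $d\geq1$. Then $\Omega$ is closed under adding $d$, or under
adding $(-1)^kd$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
Let $\mathfrak K$ consist of the pairs $(L,0)$ with $L\in\mathcal P$, and the
pairs $(L,1)$ with $\emptyset\neq L\subseteq\{a,b\}^*$. Its zero is
$(\emptyset,0)$, which is neutral for sums and annihilates products, and its
unit is $(\{\epsilon\},0)$. On nonzero elements we set:
\[
(L,i)+(L',j):=(L\cup L',\max(i,j))\qquad
(L,i)(L',j):=(LL',\max(i,j))
\]
This is an idempotent semiring, ordered componentwise. For $x=(L,i)$ we set:
\[
x^*:=
\begin{cases}
1+x & \text{if $L\subseteq\{\epsilon\}$}\\
(L^*,1) & \text{otherwise}
\end{cases}
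\]
In both cases $1+xx^*=x^*=1+x^*x$.

For induction, suppose $xy\leq y$, where we may assume that $y=(L',j)$ is
nonzero. If $L\subseteq\{\epsilon\}$ then $x^*y=y+xy\leq y$. Otherwise $L$
contains a nonempty word and $LL'\subseteq L'$. So $L'\notin\mathcal P$ by
Lemma~\ref{lem:rigid}, which forces $j=1$. Hence $x^*y=(L^*L',1)\leq y$. The
other induction rule is symmetric, so $\mathfrak K$ is a Kleene algebra.

Now take $a:=(\{a\},0)$ and $u:=(U,0)$. We have $1+aua\leq u$, since
$\{\epsilon\}\cup aUa\subseteq U$. But $(aa)^*$ has second component $1$, so
$(aa)^*\not\leq u$. Thus \eqref{eq:horn} fails in $\mathfrak K$. Any model of
$\ACS$ into which $\mathfrak K$ embeds would satisfy $1+1=1$, and hence
\eqref{eq:horn}, which is inherited by subalgebras.
\end{proof}

\section{Further work and discussion}

We end with two questions that our results leave open.

\subsection{Stronger rules}
Theorem~\ref{thm:nfa} concerns extensions of $\ACS$ by (in)equations. It does
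not cover additional \emph{rules}, since Proposition~\ref{prop:transfer} says
nothing about implications. Is there a finite set of Horn sentences, sound for
continuous semirings, which together with $\ACS$ proves every valid unary
equation? By Proposition~\ref{prop:expansive}, a first test for any candidate is
whether it can prove some expansive grammar equal to a regular expression.

\subsection{Describing the free algebra}
We have shown that the free one-generated model of $\ACS$ maps onto the
algebraic series non-injectively, but we have not described it. Each model
$\M_K$ supplies an invariant of unary expressions, namely whether the value at
a given point is marked. Informally, provable equality must respect the field
generated by \emph{all} the nonterminals of a reduced grammar, and not just the
series of its start symbol. It would be interesting to know which further
invariants there are, and whether provable equality of unary expressions is
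decidable.

\section{Conclusion}

We settled the conjecture of \'Esik and Lei\ss{} on algebraically complete
semirings with one generator. For languages their axioms are complete, because
quotients supply the invariants needed to derive commutation. For series they
are incomplete, and remain so under any finite set of valid (in)equations,
because induction cannot recover an exact value from a computation that has left
a given number field. Thus the agreement between the Boolean and the counting
settings for regular expressions \cite{Koz94,BE09} breaks down under recursion,
already over one letter. As an application of the positive result, we showed
that least fixed points are not conservative over the Horn theory of Kleene
algebra.

\end{document}
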